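\documentclass[11pt]{article}
\usepackage[margin=2.4cm,centering]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\up}{\Upsilon}
\newcommand{\bip}[1]{\overline{#1}^{bip}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title{A short proof of the partition theorem for graphs\\ without star forests and related graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atminas proved that a graph excluding a star forest, seven of its complementations, a union of cliques and the complement of a union of cliques can be partitioned into boundedly many cliques and independent sets, with almost nested neighbourhoods between any two parts. We give a short proof of this theorem, with the same constant in the nesting condition. The main idea is to sort one side of a bipartite graph by degree and cut it into intervals. The only outside result used is Ramsey's theorem.
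\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A class of graphs is \emph{hereditary} if it contains every induced subgraph of each of its members. Given a set $\F$ of graphs, a graph is \emph{$\F$-free} if none of its induced subgraphs is isomorphic to a member of $\F$, and $Free(\F)$ denotes the hereditary class of all such graphs.

Several slowly growing hereditary classes are described by partitions into boundedly many simple pieces. In the work of Balogh, Bollob\'as and Weinreich~\cite{bbw05}, the pieces are cliques and independent sets with bounded degree or co-degree between them. In the work of Huczynska and Vatter~\cite{HW06} on permutations, they are the monotone cells of a grid. Atminas~\cite{atminas} found a partition theorem for graphs that covers both kinds of structure, and deduced that the classes concerned have at most factorial speed. His theorem also characterises the classes of bounded chain partition number and of bounded double-star partition number; see~\cite{aaalz}.

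We follow the notation of~\cite{atminas}. The graph $G^1_{n,k}=nK_{1,k}$ consists of $n$ disjoint stars with $k$ leaves each. Turning its set of centres into a clique gives $G^2_{n,k}$, turning its set of leaves into a clique gives $G^3_{n,k}$, and doing both gives $G^4_{n,k}$. The family $\F_{n,k}$ consists of these four graphs and their complements. A bipartite graph $G=(A,B,\E)$ has a \emph{top} side $A$ and a \emph{bottom} side $B$, and induced copies of one bipartite graph in another must respect the sides. The star with $k$ leaves is written $\Lambda_k$ when its centre is on top, and $\up_k$ when its centre is at the bottom. The theorem we prove is the main result of~\cite{atminas}.

\begin{theorem}[Atminas]\label{main}
For all positive integers $n,k,l$ there is a constant $T=T(n,k,l)$ such that the vertex set of every graph $G\in Free(\F_{n,k}\cup\{nK_l,\overline{nK_l}\})$ has a partition into at most $T$ parts with the following properties:
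\begin{itemize}
\item every part is a clique or an independent set;
\item the bipartite graph between any two distinct parts is $(2\Lambda_{2k-1},2\up_{2k-1})$-free.
\end{itemize}
\end{theorem}

Taking $k=1$ and $l=2$ gives the special case for matchings, in which the graphs between the parts are $2K_2$-free.

The proof in~\cite{atminas} grows a ``$d$-template'' by building bags alternately on the two sides of a bipartite graph. This involves multiple covers, vertices carried over between bags, restarts, and separate refinements for different kinds of consecutive bags. A second procedure then reaches the constant $2k-1$. The partition into cliques and independent sets is taken from theorems of Kierstead and Penrice~\cite{kp94} and of Chudnovsky and Seymour~\cite{cs14}.

Our proof needs no template. We cut only one side of the bipartite graph, and we cut it into intervals of the degree order. Two vertices with far from nested neighbourhoods are enough to apply induction to the whole interval between them. A single gluing lemma then combines the intervals, and the same lemma, applied to intervals with one vertex, gives the constant $2k-1$.

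Several ideas are inherited from~\cite{atminas}: the reduction to bipartite graphs, induction on the number of stars, the use of vertices of minimum degree, separating odd from even bags, colouring exceptional vertices through intervals, and improving the constant at the end. Degree orders, and thresholds similar to those in our gluing lemma, appear in the work of Reed, Scott and Seymour~\cite{rss} on almost nested neighbourhoods. Li~\cite{li} uses degree thresholds to find large complete or empty pairs in bipartite graphs without matchings and co-matchings. Cutting an ordering into intervals is also familiar from tournament colouring; see~\cite{nss}. Our bound on the number of cliques and independent sets adapts an argument of Chudnovsky, Scott and Seymour~\cite{css14}. We prove everything we use, apart from Ramsey's theorem.

Section~\ref{section:bipartite} treats bipartite graphs, Section~\ref{section:general} deduces Theorem~\ref{main}, and Section~\ref{section:conclusion} raises two questions. The positive integers $n,k,l$ are fixed throughout.

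\section{Bipartite graphs without star forests and their bipartite complements}\label{section:bipartite}

For a bipartite graph $G=(A,B,\E)$, let $\bip{G}=(A,B,(A\times B)\setminus\E)$ be its bipartite complement, and let $G[X,Y]$ be the subgraph induced by $X\subseteq A$ and $Y\subseteq B$. Let $\B$ be the class of bipartite graphs containing none of
\[
n\Lambda_k,\qquad n\up_k,\qquad \bip{n\Lambda_k},\qquad \bip{n\up_k}.
\]
This class is closed under taking induced subgraphs, taking bipartite complements and exchanging the sides.

\begin{definition}
For positive integers $q,p$, a \emph{$(q,p)$-partition} of $G=(A,B,\E)$ is a partition of each of $A$ and $B$ into at most $q$ parts such that $G[X,Y]$ is $2\Lambda_p$-free for all parts $X\subseteq A$ and $Y\subseteq B$.
\end{definition}

Equivalently, for any $a,a'\in X$, one of $N(a)\setminus N(a')$ and $N(a')\setminus N(a)$ has fewer than $p$ vertices in $Y$. Parts may be empty. A $(q,p)$-partition restricts to every induced subgraph, and remains valid if $q$ or $p$ is increased. The goal of this section is the following theorem.

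\begin{theorem}\label{thm:bipartite}
There is a constant $Q=Q(n,k)$ such that every graph in $\B$ has a $(Q,2k-1)$-partition.
\end{theorem}

We will repeatedly use two simple facts. The first is that for any vertices $x,y$,
\begin{equation}\label{degree}
\deg x\le\deg y\quad\Longrightarrow\quad |N(x)\setminus N(y)|\le|N(y)\setminus N(x)|.
\end{equation}
The second allows us to cut either side into boundedly many pieces.

\begin{observation}\label{union}
If $A$ is a union of at most $t$ sets $X$ such that each $G[X,B]$ has a $(q,p)$-partition, then $G$ has a $(tq^t,p)$-partition. The same holds if $B$ is a union of at most $t$ sets $Y$ such that each $G[A,Y]$ has a $(q,p)$-partition.
\end{observation}

\begin{proof}
Shrink the sets to make them disjoint. On their side keep all the given parts, of which there are at most $tq$. On the other side take the common refinement of the given partitions, which has at most $q^t$ parts.
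\end{proof}

\subsection{Covering by few vertices}

\begin{lemma}\label{covering}
Let $G=(A,B,\E)$ be $n\Lambda_k$-free, and suppose that every vertex of $A$ has degree at least $k$. Then there is a set $Z\subseteq B$ with $|Z|\le (n-1)k$ such that every vertex of $A$ has a neighbour in $Z$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $A=\emptyset$, as must be the case when $n=1$, take $Z=\emptyset$. Otherwise choose $a\in A$ of minimum degree and a set $K$ of $k$ neighbours of $a$. Let $A'$ consist of the vertices of $A$ with no neighbour in $K$. By~\eqref{degree}, every $a'\in A'$ satisfies
\[
|N(a')\setminus N(a)|\ge|N(a)\setminus N(a')|\ge k .
\]
The graph $G[A',B\setminus N(a)]$ is $(n-1)\Lambda_k$-free, since $a$ and $K$ would supply one more star. Apply the induction hypothesis to this graph and add $K$ to the resulting set.
\end{proof}

\subsection{Gluing partitions}

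The next lemma combines the partitions of arbitrarily many blocks, provided that neighbourhoods almost increase from each block to the later ones.

\begin{lemma}\label{gluing}
Let $G=(A,B,\E)\in\B$ and let $s,q,p$ be positive integers. Suppose that $B$ is partitioned into blocks $B_1,\ldots,B_z$ such that
\begin{itemize}
\item[(*)] $|N(b)\setminus N(b')|<s$ whenever $b\in B_i$, $b'\in B_j$ and $i<j$;
\item[(**)] each $G[A,B_i]$ has a $(q,p)$-partition.
\end{itemize}
Then $G$ has a $(q+2sn^2k^2,\ p+2k-2)$-partition.
\end{lemma}

\begin{proof}
We may assume that $z\ge1$. For each $a\in A$ choose a non-empty interval $J(a)\subseteq\{1,\ldots,z\}$, minimal under inclusion, such that
\begin{itemize}
\item $a$ has fewer than $k$ neighbours in the union of the blocks before $J(a)$, and
\item $a$ has fewer than $k$ non-neighbours in the union of the blocks after $J(a)$.
\end{itemize}
This is possible because $\{1,\ldots,z\}$ has both properties. Call $a$ \emph{short} if $|J(a)|=1$, and \emph{long} otherwise.

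We first partition the long vertices. For $1\le i<z$ let $C_i=\{a\in A: i,i+1\in J(a)\}$. By minimality of $J(a)$, each $a\in C_i$ has at least $k$ neighbours in $L=B_1\cup\dots\cup B_i$ and at least $k$ non-neighbours in $B\setminus L$. Apply Lemma~\ref{covering} to $G[C_i,L]$ and to the bipartite complement of $G[C_i,B\setminus L]$. We obtain sets $Z\subseteq L$ and $Z'\subseteq B\setminus L$, each of size at most $nk$, with
\[
C_i\subseteq\bigcup_{b\in Z,\ b'\in Z'}\bigl(N(b)\setminus N(b')\bigr).
\]
So $|C_i|\le sn^2k^2$ by (*). The interval of a long vertex cannot contain $i$ without containing $i-1$ or $i+1$. Hence each index lies in the intervals of at most $2sn^2k^2$ long vertices. Colouring greedily in order of left endpoints, we partition the long vertices into at most $2sn^2k^2$ classes, in each of which the intervals are pairwise disjoint.

Next, fix a $(q,p)$-partition of each $G[A,B_i]$, with the parts on each side numbered $1,\ldots,q$. Give each vertex of $B_i$, and each short vertex $a$ with $J(a)=\{i\}$, the number of its part in the partition of $G[A,B_i]$. Grouping by these numbers divides $B$ into $q$ classes, and the short vertices into $q$ classes.

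Let $a,a'$ be distinct vertices in one class of $A$, and let $Y$ be a class of $B$. There are two cases.

Suppose that $J(a)$ and $J(a')$ are disjoint, say with $J(a')$ to the left of $J(a)$. Every block comes before $J(a)$ or after $J(a')$. Blocks of the first kind contain at most $k-1$ neighbours of $a$ in total, and blocks of the second kind contain at most $k-1$ non-neighbours of $a'$ in total. So $|N(a)\setminus N(a')|\le2k-2$.

Otherwise both vertices are short and $J(a)=J(a')=\{i\}$ for some $i$. In the partition of $G[A,B_i]$ they belong to the same part, and $Y\cap B_i$ is also a part. Exchanging $a$ and $a'$ if necessary, $N(a)\setminus N(a')$ has fewer than $p$ vertices in $Y\cap B_i$. It has at most $k-1$ vertices in the earlier blocks and at most $k-1$ in the later ones.

In both cases $N(a)\setminus N(a')$ has fewer than $p+2k-2$ vertices in $Y$, as required.
\end{proof}

\subsection{The induction step}

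For a bipartite graph $G$ let $\mu(G)=i+j$, where $i,j\ge0$ are the largest integers such that $G$ contains $i\up_k$ and $\bip{j\up_k}$. Neither $i$ nor $j$ increases on passing to an induced subgraph, and $\mu(G)\le2n-2$ for $G\in\B$. The following lemma shows how a pair of vertices can be used to lower $\mu$.

\begin{lemma}\label{pair}
Let $G=(A,B,\E)$, let $x,y\in B$ satisfy $|N(y)\setminus N(x)|\ge2k-1$, and put $X=N(x)\setminus N(y)$. Then $B$ can be partitioned into at most $2^{2k-1}$ sets $Y$, each satisfying $\mu(G[X,Y])<\mu(G)$.
\end{lemma}

\begin{proof}
Choose $W\subseteq N(y)\setminus N(x)$ with $|W|=2k-1$, and note that $W\cap X=\emptyset$. Group the vertices of $B$ by their neighbourhoods in $W$. For each group $Y$ there is a set $K\subseteq W$ of size $k$ such that either no edges or all edges between $K$ and $Y$ are present.

In the first case, $y$ is adjacent to all of $K$ and to none of $X$, and $y\notin Y$. So $y$ and $K$ extend any $i\up_k$ in $G[X,Y]$ to an $(i+1)\up_k$ in $G$. In the second case, $x$ is adjacent to none of $K$ and to all of $X$, and $x\notin Y$. So $x$ and $K$ extend any $\bip{j\up_k}$ in $G[X,Y]$ to a $\bip{(j+1)\up_k}$ in $G$.
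\end{proof}

We can now prove Theorem~\ref{thm:bipartite} with some constant in place of $2k-1$.

\begin{lemma}\label{induction}
For every $r\ge0$ there are $q$ and $p$, depending only on $n,k,r$, such that every $G\in\B$ with $\mu(G)<r$ has a $(q,p)$-partition.
\end{lemma}

\begin{proof}
The statement is vacuous for $r=0$. Suppose that $q$ and $p$ work for $r$, where we may take $p\ge k$, and let $G=(A,B,\E)\in\B$ have $\mu(G)\le r$. Below, $q_1,q_2,q_3$ are constants depending only on $n,k,q$.

Fix a linear order $\le$ on $B$ in which the degrees are non-decreasing. Call a pair $(b,b')$ \emph{crossing} if $b<b'$ and $|N(b)\setminus N(b')|\ge2k-1$.

\textbf{Step 1.} \emph{If $x\le y$, or if $(y,x)$ is crossing, then $G[N(x)\setminus N(y),B]$ has a $(q_1,p)$-partition.}

If $|N(y)\setminus N(x)|\ge2k-1$, this follows from Lemma~\ref{pair}, the induction hypothesis and Observation~\ref{union}. Otherwise $(y,x)$ is not crossing, so $x\le y$, and~\eqref{degree} gives $|N(x)\setminus N(y)|\le2k-2$. In that case split $N(x)\setminus N(y)$ into single vertices and leave $B$ whole.

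\textbf{Step 2.} \emph{If $(b,b')$ is crossing and $I=\{y\in B: b\le y\le b'\}$, then $G[A,I]$ has a $(q_2,p)$-partition.}

Let $A^-$ be the set of vertices of $A$ with fewer than $k$ neighbours in $I$, let $A^+$ be the set of those with fewer than $k$ non-neighbours in $I$, and let $A^0=A\setminus(A^-\cup A^+)$. Both $G[A^-,I]$ and $G[A^+,I]$ are $2\Lambda_k$-free, and hence $2\Lambda_p$-free.

Apply Lemma~\ref{covering} to $G[A^0,I]$ and to its bipartite complement. This gives sets $Z,Z'\subseteq I$, each of size at most $nk$, such that every vertex of $A^0$ has a neighbour in $Z$ and a non-neighbour in $Z'$. Every vertex of $A^0$ is non-adjacent to $b'$, or adjacent to $b$, or in $N(b')\setminus N(b)$. Therefore
\[
A^0\ \subseteq\ \bigcup_{y\in Z}\bigl(N(y)\setminus N(b')\bigr)\ \cup\ \bigcup_{y\in Z'}\bigl(N(b)\setminus N(y)\bigr)\ \cup\ \bigl(N(b')\setminus N(b)\bigr).
\]
Step~1 applies to every set on the right, because $b\le y\le b'$ for $y\in I$ and $(b,b')$ is crossing. Together with $A^-$ and $A^+$, we have covered $A$ by at most $2nk+3$ sets $X$ for which $G[X,I]$ has a $(q_1,p)$-partition. Observation~\ref{union} completes the step.

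\textbf{Step 3.} \emph{The graph $G$ has a $(q_3,p+2k-2)$-partition.}

We cut $B$ into consecutive intervals $B_1,B_2,\ldots$ from left to right. Suppose that $B_1,\ldots,B_i$ have been chosen, where $i\ge0$, and that some vertices remain. Let $b'$ be the last remaining vertex that forms a crossing pair $(b,b')$ with some $b\in B_1\cup\dots\cup B_i$. Let $B_{i+1}$ consist of the remaining vertices up to and including $b'$. If there is no such $b'$, let $B_{i+1}$ consist of the first remaining vertex alone.

Each block either is a single vertex or lies in the interval spanned by a crossing pair. A graph with one bottom vertex is $2\Lambda_1$-free, so by Step~2 every $G[A,B_i]$ has a $(q_2,p)$-partition. By construction, no crossing pair has one vertex in $B_i$ and the other in $B_j$ with $j\ge i+2$. Thus Lemma~\ref{gluing} applies, with $s=2k-1$, to each of
\[
G[A,\ B_1\cup B_3\cup\cdots]\qquad\text{and}\qquad G[A,\ B_2\cup B_4\cup\cdots].
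\]
Observation~\ref{union} combines the two resulting partitions. This proves Step~3, and with it the statement for $r+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bipartite}}

It remains to bring the second parameter down to $2k-1$. For this we exchange the sides and glue once more.

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Take $q$ and $p$ from Lemma~\ref{induction} with $r=2n-1$, and let $G=(A,B,\E)\in\B$. Apply that lemma to $G$ with its sides exchanged. We obtain partitions of $A$ and $B$ into at most $q$ parts each, such that $G[X,Y]$ is $2\up_p$-free for all parts $X\subseteq A$ and $Y\subseteq B$.

Fix such $X$ and $Y$, and take degrees and neighbourhoods in $G[X,Y]$. List $Y$ as $b_1,\ldots,b_z$ in order of non-decreasing degree. For $i<j$ we have $|N(b_i)\setminus N(b_j)|<p$, since otherwise, by~\eqref{degree}, $b_i$ and $b_j$ would be the centres of a $2\up_p$. Each $G[X,\{b_i\}]$ has a $(1,1)$-partition. So Lemma~\ref{gluing}, with blocks $\{b_1\},\ldots,\{b_z\}$ and $s=p$, gives a $(1+2pn^2k^2,\ 2k-1)$-partition of $G[X,Y]$.

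Now use Observation~\ref{union} twice, first over all $Y$ for each fixed $X$, and then over all $X$.
\end{proof}

\section{General graphs without star forests and related graphs}\label{section:general}

The \emph{cochromatic number} of a graph is the least number of cliques and independent sets that partition its vertex set. The next lemma is derived in~\cite{atminas} from~\cite{cs14,kp94}. We prove it directly, adapting the argument of~\cite{css14}.

\begin{lemma}\label{cochromatic}
The graphs in $Free(nK_{1,k},\overline{nK_{1,k}},nK_l,\overline{nK_l})$ have cochromatic number bounded by a function of $n,k,l$.
\end{lemma}

\begin{proof}
For $X\subseteq V(G)$ let $\zeta(X)$ be the cochromatic number of $G[X]$. This function is monotone and subadditive. A \emph{piece} of a graph is a set of vertices inducing $K_{1,k}$ or $K_l$, so a piece has at most $k+l$ vertices. By Ramsey's theorem, there is $R$ such that every graph on $R$ vertices has a clique of size $l$ or an independent set of size $k$. A graph with no piece has maximum degree less than $R$, and so is $R$-colourable. Hence $\zeta(X)\le R$ whenever $X$ contains no piece of $G$, and also whenever $X$ contains no piece of $\overline G$.

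Let $\nu(G)$ be the largest number of disjoint pieces of $G$ with no edges between them. The graphs in the lemma have $\nu(G),\nu(\overline G)\le2n-2$. So it suffices to show, by induction on $r$, that the graphs with $\nu(G)+\nu(\overline G)<r$ have bounded cochromatic number. This is vacuous for $r=0$. Let $c$ be a bound for $r$, and suppose that $\nu(G)+\nu(\overline G)\le r$. The induction hypothesis gives two facts.
\begin{itemize}
\item[(a)] If $S$ is a piece of $G$, the vertices outside $S$ with no neighbour in $S$ form a set with $\zeta\le c$.
\item[(b)] If $S$ is a piece of $\overline G$, the vertices outside $S$ adjacent to all of $S$ form a set with $\zeta\le c$.
\end{itemize}

Put $t_0=c$ and $t_{i+1}=(k+l)(t_i+1)+c+2R$, and write $N[v]=N(v)\cup\{v\}$. We claim that if $X,Y\subseteq V(G)$ satisfy $\zeta(X),\zeta(Y)>t_{i+1}$, then some $v\in X$ satisfies
\[
\zeta(X\cap N(v))>t_i\qquad\text{and}\qquad\zeta(Y\setminus N[v])>t_i .
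\]
Let $X_1$ and $X_2$ be the sets of vertices of $X$ that fail the first and the second inequality, respectively. If $X_1$ contained a piece $S$ of $G$, then $X$ would be covered by $S$, the sets $X\cap N(v)$ for $v\in S$, and the set in (a). This would give $\zeta(X)\le(k+l)(t_i+1)+c$, a contradiction. Likewise, if $X_2$ contained a piece $S$ of $\overline G$, then $Y$ would be covered by $S$, the sets $Y\setminus N[v]$ for $v\in S$, and the set in (b), giving the same contradiction for $\zeta(Y)$. So $\zeta(X_1\cup X_2)\le2R<\zeta(X)$, and the claim follows.

Suppose now that $\zeta(V(G))>t_l$. Start with $X=Y=V(G)$ and apply the claim $l$ times, each time replacing $X$ by $X\cap N(v)$ and $Y$ by $Y\setminus N[v]$. The chosen vertices form a clique $S$ of size $l$. The final set $Y$ is disjoint from $S$, has no edges to $S$, and satisfies $\zeta(Y)>t_0=c$. This contradicts (a), so $\zeta(V(G))\le t_l$.
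\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{cochromatic}, we can partition $V(G)$ into cliques and independent sets $U_1,\ldots,U_m$, where $m$ is bounded in terms of $n,k,l$.

For distinct $i,j$, consider the bipartite graph formed by the edges of $G$ between $U_i$, on top, and $U_j$, at the bottom. In a copy of $n\Lambda_k$ or $n\up_k$ in this graph, the centres form a clique or an independent set of $G$, and so do the leaves. Such a copy would therefore induce one of $G^1_{n,k},\ldots,G^4_{n,k}$ in $G$. Similarly, a copy of $\bip{n\Lambda_k}$ or $\bip{n\up_k}$ would induce one of these four graphs in $\overline G$. As $G$ is $\F_{n,k}$-free, the bipartite graph belongs to $\B$.

Apply Theorem~\ref{thm:bipartite} to every \emph{ordered} pair $(U_i,U_j)$ with $i\ne j$, and take the common refinement of the partitions obtained on each $U_i$. This gives at most $mQ^{2m}$ parts, each a clique or an independent set. Between two parts in the same $U_i$ the bipartite graph is complete or empty, so it contains neither $2\Lambda_{2k-1}$ nor $2\up_{2k-1}$. Between a top part in $U_i$ and a bottom part in $U_j$, with $i\ne j$, the partition for $(U_i,U_j)$ excludes $2\Lambda_{2k-1}$, and the partition for $(U_j,U_i)$ excludes $2\up_{2k-1}$.
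\end{proof}

\section{Concluding remarks and open questions}\label{section:conclusion}

The proof above does not aim at a small number of parts. Each round of the induction in Lemma~\ref{induction} raises this number to a power, because of the common refinements. For fixed $k$, can $Q(n,k)$ be taken to be singly exponential in $n$?

The conclusion of Theorem~\ref{thm:bipartite} concerns only stars centred on top, but our proof uses all four excluded graphs. One orientation of the stars drives the induction, and the other supplies the small covers of Lemma~\ref{covering}. Does Theorem~\ref{thm:bipartite} remain true if only $n\Lambda_k$ and $\bip{n\Lambda_k}$ are excluded?

\end{document}
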